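\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand\Ern{\mathcal E}
\newcommand\Con{\mathcal A}
\newcommand\rN{\mathrm N}
\newcommand\rS{\mathrm S}
\newcommand\tp{\mathsf T}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\arccot{arccot}
\DeclareMathOperator\arcsinh{arcsinh}
\newcommand\divider{\par\medskip\centerline{\rule{1.0in}{.1mm}}\medskip}

\begin{document}

\title{Spinning darkholes: Exact at every angular momentum, and still regular\\
(Must the bright side repel?)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellis's darkhole replaces the horizon and singularity of a blackhole by a
two-way tunnel, dark and attractive on one side, bright and repulsive on the
other.  It does not spin.  For the Ellis--Bronnikov field equations, regular
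asymptotically flat spinning versions have been known in four dimensions only
from perturbation series and numerical work.  We prove that for every size,
every redshift between the two sides, and every angular momentum there is
exactly one solution of the standard stationary, axisymmetric form, and that it
is smooth, geodesically complete, and free of horizons.  We then find the whole
three-parameter family exactly.  Its Ernst potential is given by a Jacobi
inversion problem of genus two, and its masses, angular momentum, and scalar
charge by single integrals, which are elementary when the two sides are alike.
As the spin grows the potential on the axis tends to that of the extreme Kerr
metric, and the bright side, while remaining bright, becomes attractive.
\end{abstract}

A replacement for the blackhole is of little use unless it can spin.  The one
proposed by Ellis~\cite{ell00} is a tunnel between two asymptotically Euclidean
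regions, open to traffic both ways.  From one side it looks dark and attracts;
from the other it looks bright and repels.  It is also spherically symmetric.
Ellis gives the name `darkhole' to two such space-times, which he regards as
qualitatively the same.  One is derived in Ref.~\cite{ell00}, and is static once
its cosmic expansion is frozen.  The other is the older `drainhole', found by
him~\cite{ell73} and by Bronnikov~\cite{bro73} as a solution of
\begin{equation}
\mathrm{Ric}(G) = -2\, d\psi \otimes d\psi, \qquad \Box \psi = 0 .
\label{field}
\end{equation}

Our purpose is to set the darkhole spinning, at any rate whatever, and to solve
for the result.  We use Eqs.~(\ref{field}) and not the variational equations of
Ref.~\cite{ell00}, because the latter leave the metric of space almost free (see
the Note below).  Equations~(\ref{field}) too come from a geometric action.  Add
$\sqrt{2/3}\,(\delta^\kappa_\mu \psi_{,\nu} + \delta^\kappa_\nu \psi_{,\mu})$ to
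the connection coefficients of the metric $G$, which changes no geodesic path.
The curvature scalar of the new connection is, up to a divergence,
$G^{\mu\nu}(\mathrm{Ric}_{\mu\nu} + 2\psi_{,\mu}\psi_{,\nu})$, the Lagrangian of
Eqs.~(\ref{field}).

The problem is an old one.  Kashargin and Sushkov~\cite{kas08} treated slow
rotation to second order, and Volkov~\cite{vol21} to fourth.  Kleihaus and
Kunz~\cite{kle14} computed rapidly spinning solutions numerically, and with
Chew~\cite{che16} extended the computation to tunnels with unlike sides.
Returning to the subject in 2026, again numerically, Volkov~\cite{vol26}
described the evidence for existence as perturbative and numerical, and the
analytical form as unknown.  Exact solutions have since been found in five
dimensions~\cite{five}, and in four with NUT charge and closed timelike
curves~\cite{noz26}.  The exact result closest to ours is one of Lenells and
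Pei~\cite{len18} on a vacuum disk.  It turns out to describe part of one
subfamily of the solutions below, as the Note explains.

Following Refs.~\cite{kle14,che16}, take $-\infty < x < \infty$ and
\begin{equation}
G = e^{2U} dt^2 - e^{-2U}\bigl[e^{2K}(dx^2 + h\, d\vartheta^2)
      + \rho^2 (d\varphi - \omega\, dt)^2\bigr], \qquad \psi = D\alpha,
\label{metric}
\end{equation}
where $h := x^2 + a^2$, $\rho := \sqrt h\, \sin\vartheta$,
$\alpha := \arccot(x/a) \in (0,\pi)$, $D$ is a constant, and $U$, $\omega$, $K$
depend on $x$ and $\vartheta$.  Put $z := x\cos\vartheta$.  The size $a > 0$ is
a mere scale, and we make it the unit of length.  Let $\nabla$, $\dv$, and
$\Delta$ refer to the metric $dx^2 + h\,d\vartheta^2 + \rho^2 d\varphi^2$ on
$\mathbb R \times S^2$.  Then Eqs.~(\ref{field}) reduce~\cite{che16,vol26} to a
quadrature for $K$ and the pair
\begin{equation}
\Delta U = \tfrac12 \rho^2 e^{-4U} |\nabla\omega|^2, \qquad
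\dv\bigl(\rho^2 e^{-4U} \nabla\omega\bigr) = 0 .
\label{pair}
\end{equation}
Call a solution of Eqs.~(\ref{pair}), smooth on $\mathbb R \times S^2$,
\emph{admissible} for $(J,\gamma)$ if, uniformly in $\vartheta$,
\begin{equation}
\begin{gathered}
U(\infty) = \omega(\infty) = 0, \qquad U(-\infty) = -\gamma, \qquad
|\nabla\omega| = o(x^{-2}) \ \text{ as } x \to \pm\infty, \\
\text{and}\qquad
\int_0^\pi h^2 e^{-4U} \omega_x \sin^3\vartheta\, d\vartheta = -8J .
\end{gathered}
\label{admissible}
\end{equation}
The integral does not depend on $x$, and $J$ is the angular momentum.  Reversing
$\varphi$ and renaming the ends if necessary, we may assume $J \ge 0$ and
$\gamma \ge 0$.  Light sent along the axis from $-\infty$ to $\infty$ is
redshifted by the factor $e^\gamma$, so $x > 0$ is the dark side and $x < 0$ the
bright side.  The inertial frames of the two ends turn relative to one another
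at the rate $\Omega := \omega(-\infty)$.  The masses $M_\pm$, each measured in
the proper units of its own end, are defined by $U \sim -M_+/x$ at $\infty$ and
$U + \gamma \sim -e^{-\gamma} M_-/|x|$ at $-\infty$.  The static darkhole is
\begin{equation}
U = U_0 := -\frac{\gamma\alpha}{\pi}, \quad \omega = K = 0, \quad
D^2 = 1 + \frac{\gamma^2}{\pi^2}, \quad
M_+ = \frac\gamma\pi, \quad M_- = -e^\gamma M_+ .
\label{static}
\end{equation}

The first result, proved like all the others in the Appendix, is that no amount
of spin destroys the tunnel.

\begin{quote}
\textbf{I.} \emph{For every $J \ge 0$ and $\gamma \ge 0$ there is exactly one
admissible pair $(U,\omega)$.  There is then exactly one choice of $K$ and of
$D > 0$ for which (\ref{metric}) is a smooth solution of Eqs.~(\ref{field}) on
$\mathbb R^2 \times S^2$.  This space-time is geodesically complete, is
asymptotically flat at both ends, and has no closed causal curves.  Every event
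can send signals to, and receive signals from, both ends.}
\end{quote}

What makes an exact solution possible is that the axis has two components, each
running unbroken from one end to the other.  Equations~(\ref{pair}) say that a
certain connection, depending on a spectral parameter, is flat.  Its holonomy
down one axis and back up the other is a quadratic polynomial in that parameter,
containing only three constants.  This polynomial determines everything else.

To write the outcome, fix $\gamma > 0$ and a number $v_0$ with
$0 < v_0 < \sinh\gamma$, and put
\begin{equation}
A := \sinh^2\gamma - v_0^2, \qquad
s(v) := \sqrt{(v^2 + A)(v^2 + A + 1)}, \qquad
Q(\xi) := \sqrt{A - \sinh^2\!\sqrt\xi}\, .
\label{defs}
\end{equation}
Here $\sinh^2\!\sqrt\xi = -\sin^2\!\sqrt{-\xi}$ for $\xi < 0$, so that $Q > 0$
for all $\xi < \xi_0 := (\arcsinh\sqrt A)^2$.  Let $\xi_1 < \xi_0$ be the unique
root of
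\begin{equation}
\frac1\pi \int_{\xi_1}^{\xi_0} \frac{d\xi}{Q(\xi)} = \int_0^{v_0} \frac{du}{s(u)},
\label{period}
\end{equation}
and let
\begin{equation}
\sigma := Q(\xi_1), \qquad
\lambda := \int_0^{v_0} \frac{u^2\, du}{s(u)}
           + \frac1\pi \int_{\xi_1}^{\xi_0} Q(\xi)\, d\xi .
\label{siglam}
\end{equation}

\begin{quote}
\textbf{II.} \emph{As $v_0$ increases from $0$ to $\sinh\gamma$, the number
$J = \lambda e^\gamma/(2\sigma^2)$ increases from $0$ to $\infty$.  The darkhole
with this $J$ and $\gamma$ has}
\begin{equation}
M_+ = \frac{\lambda + v_0}{2\sigma}, \qquad
M_- = e^\gamma\, \frac{\lambda - v_0}{2\sigma}, \qquad
\Omega = \sigma e^{-\gamma}, \qquad
D^2 = 1 + \frac{\xi_1}{\pi^2} .
\label{charges}
\end{equation}
\end{quote}

The field itself is best described by the Ernst potential $\Ern := G_{tt} + ib$,
where $b$ is the twist potential of $\partial_t$ that vanishes at $\infty$.  From
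$\Ern$ and $D$ the metric follows by the usual quadratures.  For $v > 0$ define
$\Theta > 0$, $n_\pm$, and $g$ by
\begin{gather}
\sinh^2\Theta = v^2 + A, \qquad
n_\pm := \frac{(v \pm v_0)\, e^\Theta}{\sinh(\Theta + \gamma)},
\label{npm} \\
\ln g := -\frac{s(v)}{\pi v} \int_{\xi_1}^{\xi_0} \frac{Q\, d\xi}{v^2 + Q^2}
   + \int_0^{v_0} \frac{v^2 s(u) - u^2 s(v)}{v\,(v^2 - u^2)\, s(u)}\, du .
\label{g}
\end{gather}
For use off the axis put $e_1 := -i\sqrt A$, $e_2 := -i\sqrt{A+1}$, and
$W(u) := \sqrt{(u - \sigma z)^2 + \sigma^2\rho^2}$, with $W = u - \sigma z$ when
$\rho = 0$.  Further, put
\begin{equation}
\langle f(u) \rangle := \frac1{2\pi} \int_{\xi_1}^{\xi_0}
     \bigl[f(iQ) + f(-iQ)\bigr] \frac{d\xi}{Q}, \qquad
F_j := \sum_{m=1}^2 \int_{e_m}^{p_m} \frac{u^j\, du}{s(u) W(u)}
       - \Bigl\langle \frac{u^j}{W(u)} \Bigr\rangle .
\label{Fj}
\end{equation}

\begin{quote}
\textbf{III.} \emph{On the half-axis $\vartheta = 0$, $x > 0$, the darkhole of
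II has}
\begin{equation}
\Ern = \frac{1 + i n_- g}{g + i n_+}, \qquad v = \sigma x .
\label{axis}
\end{equation}
\emph{Off the axis,}
\begin{equation}
\Ern = \exp F_2, \qquad \text{\emph{where $p_1$ and $p_2$ solve}} \quad
F_0 = F_1 = 0 .
\label{jacobi}
\end{equation}
\emph{The branch meant in (\ref{jacobi}) is the one with short paths from $e_m$
to $p_m$ when $J$ is small and the point is far out near that half-axis.  It is
continued analytically to all $J$ and then to all points.}
\end{quote}

The case $\gamma = 0$ deserves a separate look.  By uniqueness its two sides are
mirror images, and the throat $x = 0$ turns at the rate $\Omega/2$.  The
solutions with $J > 0$ correspond one-to-one to angles $\beta \in (0,\pi)$, and,
with the unit $a$ restored,
\begin{equation}
M_\pm = \frac a\pi\,(1 - \beta\cot\beta), \qquad
J = \frac{a^2}{\pi}\, \frac{\sin\beta - \beta\cos\beta}{\sin^2\beta}, \qquad
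\Omega = \frac{\sin\beta}{a}, \qquad
D^2 = 1 - \frac{\beta^2}{\pi^2} .
\label{symmetric}
\end{equation}
Statement III holds with $A = v_0 = \xi_0 = 0$, $\xi_1 = -\beta^2$, and
$\sigma = \sin\beta$, provided that the point $p_1$ and the equation $F_0 = 0$
are dropped.  The inversion problem is then elliptic, and on the axis
\begin{equation}
n_\pm = v + \sqrt{1 + v^2}, \qquad
\ln g = -\frac2\pi \sqrt{1 + v^2} \int_0^\beta
          \frac{\chi \sin\chi\, d\chi}{v^2 + \sin^2\chi} .
\label{gsym}
\end{equation}

Several features seen in the numerical work~\cite{kle14,che16,vol26} can be read
off from Eqs.~(\ref{symmetric}).  The angular velocity of the throat has the
maximum $1/(2a)$, reached at $J = a^2/\pi$, and every smaller positive value
belongs to exactly two solutions.  For slow spin $M_\pm \sim 3\pi J^2/a^3$.  The
ratio
\begin{equation}
\frac{M_\pm^2}{J} = \frac{\sin\beta - \beta\cos\beta}{\pi}
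\end{equation}
rises strictly from 0 to 1, so every one of these objects has more angular
momentum than a Kerr blackhole of its mass could carry.  Volkov's spinning vacuum
rings~\cite{vol26} have the same $U$ and $\omega$, and have tension $-D^2/4$.
They are therefore solved by the same formulas.

Now to the question in the title.  The static darkhole repels on its bright side
more strongly than it attracts on its dark side, as Eqs.~(\ref{static}) show.
According to Eqs.~(\ref{charges}) the dark side always attracts, but the bright
side repels only so long as $\lambda < v_0$.  As $J \to \infty$ with $\gamma$
fixed, one finds (see Appendix) that
\begin{equation}
D \to 0, \qquad \frac{M_+}{\sqrt J} \to 1, \qquad \frac{M_-}{\sqrt J} \to 1,
\qquad \Ern\big|_{\vartheta = 0} \to \frac{x/M_+ - 1 - i}{x/M_+ + 1 - i},
\label{limit}
\end{equation}
the last at fixed $x/M_+ > 0$.  That limit is the axis potential of the extreme
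Kerr metric, in agreement with the numerical findings of Ref.~\cite{che16}.
Since $M_-$ is continuous in $J$, there is for every $\gamma > 0$ a spin at which
the bright side is massless, and at all sufficiently large spins it attracts.
The blueshift $e^\gamma$ is the same throughout.  Brightness, then, does not
require repulsion.

Two limitations should be stated.  The uniqueness in I is uniqueness among
fields of the form (\ref{metric}).  Also, nothing is proved here about stability;
the static solution is known to be unstable~\cite{gon09}.

\medskip
\textbf{Note}.  Lenells and Pei~\cite{len18} solved the vacuum Ernst equation
outside a disk of radius $a$, with a Neumann condition imposed in a frame turning
at a rate less than $1/(2a)$.  They left its physical meaning open.  Their axis
potential is that of Eqs.~(\ref{axis}) and (\ref{gsym}) with $\beta < \pi/2$.
Thus the Ernst potential on one side of the slower mirror-symmetric darkholes is
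theirs.  Its identification with a regular tunnel, the faster branch
$\beta > \pi/2$, and all the exact spinning solutions with $\gamma > 0$ are, as
far as we know, new.  Integrating the linear problem around the boundary is the
method of Neugebauer and Meinel~\cite{neu94}, and (\ref{jacobi}) belongs to the
class of local solutions studied by them and by Korotkin~\cite{mei96,kor96}.  The
comparison argument used for I follows Weinstein~\cite{wei90}.  That regularity
at $x = 0$, $\vartheta = \pi/2$ fixes $D$ is known from
Refs.~\cite{che16,vol21,vol26}.

As for the variational equations of Ref.~\cite{ell00}, in the notation used there
take $\hat R = 1$, $\phi = e^U$, $\mathring A = -\frac12 dU$, and
$\mathring G = e^{-3U} \bar G$.  They reduce to the single condition
$\mathrm{Scal}(\bar G) + 5\Delta_{\bar G} U = \frac72 |dU|^2_{\bar G}$.  This is
satisfied by $\bar G = (f_1 f_2)^2\, d\mathbf x^2$ and
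$U = (2/\sqrt7) \ln(f_1/f_2)$, for any positive harmonic functions $f_1$ and
$f_2$ on a Euclidean domain.  These are the charged initial data of Brill and
Lindquist~\cite{bri63}, and they allow any number of tunnels in any positions.
Moreover, the spherical solution selected in Ref.~\cite{ell00} has
$U \sim -m/r$ and $r'^2 = 1 - (r_0 + 7m^2/4r_0)/r + O(r^{-2})$.  The mass read
from its static slices is therefore
$m + \frac12(r_0 + 7m^2/4r_0) > (1 + \sqrt7/2)\,m$, where the Schwarzschild metric
has $m$.  For the metrics (\ref{metric}) the two masses agree, because
$K = O(x^{-2})$.

\section*{Appendix}

The Ricci tensor is taken positive on spheres.  We write $y := \cos\vartheta$ and
$\zeta := \arcsinh x + i\vartheta$, so that $z + i\rho = \sinh\zeta$.  The
meridian strip $0 \le \vartheta \le \pi$ is bounded by the axes N
($\vartheta = 0$, $z = x$) and S ($\vartheta = \pi$, $z = -x$).  The `ring' is the
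point $x = y = 0$, the only zero of $\cosh\zeta$ in the strip.  The Hodge operator
of the strip is given by $*d\zeta = -i\, d\zeta$, so that $*dz = d\rho$.

A function of $x$ and $\vartheta$ may also be regarded as an $SO(4)$-invariant
function on $\Sigma_5 := \mathbb R \times S^4$, with metric $dx^2 + h\, d\Omega_4^2$.
There the second of Eqs.~(\ref{pair}) reads $\dv(e^{-4U}\nabla\omega) = 0$, which
is not degenerate on the axes.  The linear elliptic estimates used below are the
standard interior ones~\cite{gil}.

\divider

We begin with bounds on an admissible pair, and with uniqueness.  The second of
Eqs.~(\ref{pair}) provides a function $Y$ with
\[
Y_\vartheta = h^2 \sin^3\vartheta\; e^{-4U} \omega_x, \qquad
Y_x = -h \sin^3\vartheta\; e^{-4U} \omega_\vartheta .
\]
By (\ref{admissible}) we may take $Y = 4J$ on N and $Y = -4J$ on S.  With
$X := \rho^2 e^{-2U}$, and because $\Delta\ln\rho = 0$, one has off the axes
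\[
\Delta \ln X = -X^{-2} |\nabla Y|^2, \qquad \dv(X^{-2}\nabla Y) = 0 .
\]
Thus $(X,Y)$ is a harmonic map into the hyperbolic plane $(dX^2 + dY^2)/X^2$.

Compare it with $X_0 := \rho^2 e^{-2U_0}$, $Y_0 := 2J(3y - y^3)$.  This map
satisfies the second equation and has $\Delta\ln X_0 = 0$, so its tension has
length
\[
X_0^{-2} |\nabla Y_0|^2 = 36 J^2 e^{4U_0} h^{-3} \sin^2\vartheta \le 36 J^2 h^{-2}.
\]
The distance $\mathsf d$ between two maps into the hyperbolic plane, with tensions
$\tau_1$ and $\tau_2$, obeys $\Delta\mathsf d \ge -|\tau_1| - |\tau_2|$ weakly,
because the distance function is convex~\cite{sch79,wei90}.  Integration from the
nearer axis gives
$|Y - Y_0|/\rho^2 \le C\,(h \max_\vartheta |\nabla\omega| + J/h)$.  Hence our
$\mathsf d$ is bounded and tends to 0 at both ends.  The axes, having codimension
two, are removable for bounded subharmonic functions.  Since
$\Delta[\alpha(\pi - \alpha)] = -2h^{-2}$, the maximum principle gives
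\begin{equation}
2\,|U - U_0| \le \mathsf d \le 18 J^2 \alpha(\pi - \alpha).
\label{sup}
\end{equation}
Applied to two admissible pairs with the same $J$ and $\gamma$, the same argument
gives $\mathsf d = 0$.  This proves uniqueness.  In particular $U$ and $\omega$ are
even in $y$.

Next we claim that on a shell $r \le |x| \le 2r$ with $r \ge 1$,
\begin{equation}
r\,|\nabla U| + r^4 |\nabla\omega|^2 \le C \osc U,
\label{grad}
\end{equation}
where the oscillation is taken over a somewhat larger shell at the same end, and
$C$ depends only on $\sup|U|$.  The same holds on $|x| \le 2$ with $r = 1$.  To see
this, rescale the shell to unit size and replace $\omega$ by $r\omega$, which
preserves Eqs.~(\ref{pair}).  Testing the first equation against a cutoff function
bounds the Dirichlet integral of $\omega$ on the shell in $\Sigma_5$ by $C\osc U$.
By the De Giorgi--Nash and Caccioppoli estimates, its Dirichlet integral over any
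5-ball of radius $\varepsilon$ is then $O(\varepsilon^{3+\nu})$ for some $\nu > 0$.
Comparison of the volume elements shows that $\rho^2|\nabla\omega|^2$, and with it
$\Delta U$, has integral $O(\varepsilon^{1+\nu})$ over any 3-ball of radius
$\varepsilon$.  So $U$ obeys a H\"older bound.  Schauder's estimate for the
equation on $\Sigma_5$ now bounds $|\nabla\omega|^2$ by the Dirichlet integral, and
the first of Eqs.~(\ref{pair}) then bounds $|\nabla U|$.  This is (\ref{grad}).

\divider

For existence, let $\mathcal B$ be the Banach space of axisymmetric $C^1$ functions
$V$ with finite norm $\sup\,(h^{1/4}|V| + h^{3/4}|\nabla V|)$, and set
$U = U_0 + V$.  The Lax--Milgram theorem gives a unique solution of
$\dv(e^{-4U}\nabla\omega) = 0$ on $\Sigma_5$ with finite energy and with limits 0 at
$\infty$ and 1 at $-\infty$.  Its flux is a negative multiple of its energy, so a
unique multiple of it, again called $\omega$, has the flux required in
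(\ref{admissible}).  Note that $\omega/J$ does not depend on $J$, and that
$\Omega > 0$ if $J > 0$.  Finite energy and rescaled interior estimates give
$|\nabla\omega| = O(|x|^{-5/2})$.

The source $\frac12\rho^2 e^{-4U}|\nabla\omega|^2$ is thus $O(|x|^{-3})$.  Let
$\mathcal F(V;J,\gamma)$ be the function, vanishing at both ends, whose Laplacian it
is.  The barrier $[\alpha(\pi - \alpha)]^{3/4}$ shows that
$\mathcal F = O(|x|^{-3/4})$, with corresponding rescaled $C^{1,\nu}$ bounds.  Hence
$\mathcal F$ is a compact map into $\mathcal B$.  It is also real analytic, since each
step remains valid, locally bounded, and holomorphic when $V$, $J$, and $\gamma$ are
given small imaginary parts.  Its fixed points are smooth by elliptic regularity,
and they yield admissible pairs.

At a fixed point the operator $1 - \partial_V \mathcal F$ is Fredholm of index 0.  An
element $\dot U$ of its kernel comes with a variation $\dot\omega$ of zero flux, hence
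with a $\dot Y$ that vanishes on both axes.  These form a Jacobi field along $(X,Y)$.
Its squared length $4\dot U^2 + \dot Y^2/X^2$ is subharmonic, the target being
negatively curved.  It is bounded and tends to 0 at the ends, by the estimate used
for $Y - Y_0$.  So it vanishes, and the operator is invertible.

The set of $(J,\gamma)$ in the closed quadrant for which there is a fixed point is
therefore open.  It is closed, because (\ref{sup}) and (\ref{grad}) bound the fixed
points in $\mathcal B$ and $\mathcal F$ is compact.  It contains $J = 0$, so it is the
whole quadrant.  By uniqueness and the analytic implicit function theorem, $V$ and
$\nabla\omega/J$ are real analytic in $(J,\gamma)$, in the weighted norms just used.

By (\ref{sup}) and (\ref{grad}), $|\nabla U| = O(x^{-2})$.  On $\Sigma_5$ we have
$\Delta\omega = 4\nabla U\cdot\nabla\omega$.  Two applications of the usual expansion
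for Poisson's equation on an asymptotically Euclidean end, followed by one for $U$,
give
\begin{equation}
\omega = 2J x^{-3} + O(x^{-7/2}), \qquad U = -M_+/x + O(x^{-2}).
\label{far}
\end{equation}
These may be differentiated, and they have analogs at $-\infty$.  Integrating the
first of Eqs.~(\ref{pair}) over space and using the second, one obtains the known
relation~\cite{che16}
\begin{equation}
M_+ + e^{-\gamma} M_- = 2\Omega J .
\label{smarr}
\end{equation}

\divider

With $\delta^2 := D^2 - 1$, the quadrature for $K$~\cite{che16,vol26} is
\begin{equation}
K_\zeta = \frac{2i\rho}{\cosh\zeta}\Bigl[U_\zeta^2
    - \tfrac14 \rho^2 e^{-4U} \omega_\zeta^2 - \frac{\delta^2}{4h}\Bigr].
\label{K}
\end{equation}
At the ring $U_\vartheta = \omega_\vartheta = 0$, so the right side is bounded there
exactly when
\begin{equation}
\delta^2 = \bigl(U_x^2 - \tfrac14 e^{-4U} \omega_x^2\bigr)\big|_{\mathrm{ring}} .
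\label{delta}
\end{equation}
Adopt this as the definition of the real number $\delta^2$.  That $\delta^2 > -1$, so
that $D$ is real and nonzero, is shown further on.

Off the ring, Eqs.~(\ref{pair}) and (\ref{K}) give
\[
K_{\zeta\bar\zeta} = -|U_\zeta|^2 + \tfrac34 \rho^2 e^{-4U} |\omega_\zeta|^2
                     + \frac{\delta^2}{4h} .
\]
This is real, so the 1-form $dK$ defined by (\ref{K}) is closed.  Being bounded, it
has no period around the ring.  The right side of the last equation is smooth
everywhere, so $K$ is smooth at the ring too.  By (\ref{K}), $K$ is constant on each
axis and even about it, and $K_\zeta = O(x^{-2})$.  The two constants are therefore
equal.  Smoothness of $G$ on the axes holds exactly when they are 0, and then
$K = O(x^{-2})$.  With (\ref{far}) this gives asymptotic flatness; at $-\infty$ one
uses the coordinates $e^{-\gamma}t$, $e^\gamma x$, and $\varphi - \Omega t$.

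The functions $U$, $K$, and $\omega$ are bounded.  Along any geodesic
$e^{2U}\dot t = E - \omega L$ with $E$ and $L$ constant, so $\dot t$ is bounded.  The
squared length of the velocity is constant, so the bracket in (\ref{metric}),
evaluated on the velocity, is bounded as well.  On a finite parameter interval the
velocity thus stays in a compact part of the tangent bundle, and the geodesic can be
extended.  The gradient of $t$ is timelike, so there are no closed causal curves.
Finally, the null curves with $d\vartheta = 0$, $d\varphi = \omega\,dt$, and
$dx = \pm e^{2U - K} dt$ join any event to either end, in either direction of time.

\divider

We turn to the exact solution, and assume $J > 0$.  For a spectral parameter $k$ let
$l := k - z$ and $R := \sqrt{l^2 + \rho^2}$.  For a 1-form $\eta$ on the strip let
$\eta^\sharp := (l\eta - \rho *\eta)/R$.  With $q := e^{-2U} d\omega$, put
\begin{equation}
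\Con := \begin{pmatrix}
   (dU)^\sharp & \frac12 (R - l)(q^\sharp - q) \\[2pt]
   -\frac12 (R + l)(q^\sharp + q) & -(dU)^\sharp
        \end{pmatrix}.
\end{equation}
The equation $d\Psi = \Con\Psi$ is the usual linear system for the Ernst
equation~\cite{lax}, in a gauge that is regular on the axes.  Changing the sign of
$R$ turns $\Con$ into $-\Con^\tp$, and $\Psi$ into $\Psi^{-\tp}$.

To verify flatness, note that $R\, d(\eta^\sharp) = l\, d\eta - d(\rho *\eta)$ and
$\eta_1^\sharp \wedge \eta_2^\sharp = \eta_1 \wedge \eta_2$.  Also
$dq = -2\, dU \wedge q$, and Eqs.~(\ref{pair}) read
$d(\rho *dU) = \frac12\rho^3 q \wedge *q$ and
$d(\rho *q) = 2(\rho\, dU - d\rho) \wedge *q$.  It follows that
\begin{align*}
d\Con_{11} &= -\frac{\rho^3}{2R}\, q \wedge *q = \Con_{12} \wedge \Con_{21}, \\
d(q^\sharp - q) &= 2\Con_{11} \wedge (q^\sharp - q) + \frac2R\, d\rho \wedge *q, \\
d(R - l) \wedge (q^\sharp - q) &= -\frac{2(R - l)}{R}\, d\rho \wedge *q .
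\end{align*}
The last two lines give $d\Con_{12} = 2\Con_{11} \wedge \Con_{12}$, and the equation
for $\Con_{21}$ follows on changing the sign of $R$.  So $d\Con = \Con \wedge \Con$.
By (\ref{far}), $|\Con| = O(x^{-2})$, so transport across the strip at constant $x$
tends to $\one$ at both ends.

On N with $R = x - k$, and on S with $R = x + k$, the system is triangular.  The
solutions that tend to $\one$ at $\infty$ are
\begin{equation}
\Psi_\rN = \begin{pmatrix} e^{-U} & e^{-U} B(x,k) \\ 0 & e^U \end{pmatrix}, \qquad
\Psi_\rS = \begin{pmatrix} e^{U} & 0 \\ e^{-U} B(x,-k) & e^{-U} \end{pmatrix},
\end{equation}
where $B(x,k) := 2\int_\infty^x (k - x')\, d\omega(x')$, taken along either axis.

From here on, the constants of II are \emph{defined} from the solution:
\begin{equation}
c := \frac1\Omega \int_\infty^{-\infty} x\, d\omega, \quad
\sigma := \Omega e^\gamma, \quad v_0 := \sigma c, \quad
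A := \sinh^2\gamma - v_0^2, \quad \xi_1 := \pi^2\delta^2 .
\label{constants}
\end{equation}
All are analytic in $(J,\gamma)$, up to and including $J = 0$.  There $\omega_x/J$ is
proportional to $e^{4U_0}h^{-2}$, whence $c = 2\gamma/\pi$; also
$\delta^2 = \gamma^2/\pi^2$.  With $v := \sigma k$ one computes
\begin{equation}
T(k) := \Psi_\rS^{-1}\Psi_\rN\big|_{x = -\infty}
 = \begin{pmatrix} e^{2\gamma} & 2e^\gamma (v - v_0) \\
     2e^\gamma (v + v_0) & e^{-2\gamma} + 4(v^2 - v_0^2) \end{pmatrix},
\qquad \tr T = 2 + 4(v^2 + A).
\label{T}
\end{equation}

First take $k = i$.  Then $R = x - iy$ is single-valued and vanishes only at the ring,
and $T(i)$ is the holonomy around the boundary of the strip.  Near the ring, with
$\epsilon := \zeta - i\pi/2$,
\[
\Con = iZ\, \frac{d\epsilon}{\epsilon} + O(1), \qquad
Z := \begin{pmatrix} U_x & -\frac i2 e^{-2U}\omega_x \\[2pt]
       -\frac i2 e^{-2U}\omega_x & -U_x \end{pmatrix}_{\mathrm{ring}},
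\qquad Z^2 = \delta^2\, \one .
\]
Shrinking the loop onto the ring gives $\tr T(i) = \tr e^{2\pi Z}$, that is,
\begin{equation}
\sinh^2\!\sqrt{\xi_1} = A - \sigma^2 .
\label{trace}
\end{equation}

Next take $k$ real and $R \ge 0$.  Now $\Con$ is smooth except at the point $x = k$ of
N and the point $x = -k$ of S, and near these it is bounded.  So there is a continuous
solution $\Psi$ on the closed strip that tends to $\one$ at $\infty$ and has a single
limit at $-\infty$.  On N it equals $\Psi_\rN$ for $x \ge k$ and
$\Psi_\rN^{-\tp} P_\rN$ for $x \le k$.  On S it equals $\Psi_\rS$ for $x \ge -k$ and
$\Psi_\rS^{-\tp} P_\rS$ for $x \le -k$.  Here
\[
P_\rN(k) := \Psi_\rN^\tp \Psi_\rN\big|_{x = k}, \qquad
P_\rS(k) := \Psi_\rS^\tp \Psi_\rS\big|_{x = -k}
\]
are symmetric, positive definite, and of determinant 1.  Equating the two limits at
$-\infty$ and transposing, we get
\begin{equation}
P_\rN = P_\rS\, T .
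\label{relation}
\end{equation}
On N the twist potential obeys $b_x = 2\omega$, so $b(k) = B(k,k)$.  Therefore
\begin{equation}
P_\rN(k) = \frac{1}{\operatorname{Re}\Ern}
 \begin{pmatrix} 1 & \operatorname{Im}\Ern \\
                 \operatorname{Im}\Ern & |\Ern|^2 \end{pmatrix}
 \quad \text{at the point $x = k$ of N}.
\label{PN}
\end{equation}

By (\ref{relation}), $T(0)$ is conjugate to a positive definite matrix of determinant
1.  So $A \ge 0$, with equality only if $T(0) = \one$.  Hence $A > 0$ if $\gamma > 0$,
while $A = v_0 = 0$ if $\gamma = 0$.  For $\gamma > 0$, Eq.~(\ref{trace}) now says that
$\xi_1 < \xi_0$ and $\sigma = Q(\xi_1)$.

\divider

Relation (\ref{relation}) becomes a Riemann--Hilbert problem when $k$ is made complex.
For $j = -1, 0, 1$ let $C_j$ be the curve $x = -jy$, run from N to S.  Along it the
points $z \pm i\rho$ trace an arc $\Gamma_j$ from $-i$ to $i$: the right unit
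semicircle, the segment, and the left unit semicircle, respectively.  For
$k \notin \Gamma_j$ take along $C_j$ the branch of $R$ with $R \sim -k$ at infinity.
Let $\mathcal T_j$ be the transport along $C_j$, and put
$P_j := \Psi_\rS^\tp\, \mathcal T_j\, \Psi_\rN$, the outer factors being evaluated at
the endpoints.

Each $P_j$ is holomorphic off $\Gamma_j$.  For real $k < -j$ we have $R > 0$, and the
description of $\Psi$ above gives $P_j = P_\rS$.  For real $k > -j$ we have $R < 0$,
and the same description, applied to $\Psi^{-\tp}$, gives $P_j = P_\rN$.  The matrix
$P := P_0$ has the following properties.
\begin{enumerate}
\item It is holomorphic off $[-i,i]$ and has determinant 1, and both $P$ and $PT$ are
symmetric.  This follows from (\ref{relation}) by the identity theorem.

\item It continues analytically across the open segment from either side, and
$P_{\mathrm{right}} = P_{\mathrm{left}}\, T$ there.  Indeed the two continuations are
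$P_1$ and $P_{-1}$, which are holomorphic in the unit disk and satisfy
(\ref{relation}) on its real diameter.

\item It is holomorphic at infinity, with $P(\infty) = \one$.  For large $k$ one has
$\Con_{12} = O(k)$ and $\Con_{21} = O(k^{-2})$ on $C_0$, so conjugation by
$\mathrm{diag}(k,1)$ makes $\Con$ bounded.  Thus $P$ has at most a pole, and
$P_\rN \to \one$ as $k \to \infty$.

\item If $\delta^2 > 0$, it is bounded near $\pm i$.  By reality it suffices to
consider $i$.  On $C_0$ we have $R^2 = \tau^2 - y^2$, where $\tau^2 := k^2 + 1$, and
for $|y| \le \frac12$,
\[
\Con = Z\, \frac{dy}{R} + O\Bigl(1 + \frac{|y| + |\tau|^2}{|R|}\Bigr)\, dy .
\]
The error term has a bounded integral, since $|R|^2 \ge \bigl||\tau|^2 - y^2\bigr|$.
The function $\int_0^y dy/R = \pm\arcsin(y/\tau)$ has bounded real part, and $Z$ has
the distinct real eigenvalues $\pm\delta$.  So the transport of the leading term is
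bounded, as is its inverse, and Gronwall's inequality bounds $\mathcal T_0$.
\end{enumerate}

\divider

Let $\gamma > 0$.  We diagonalize the problem on the elliptic curve
$s^2 = (v^2 + A)(v^2 + A + 1)$, cut along $\pm i\,[\sqrt A, \sqrt{A+1}]$.  The upper
sheet, marked $+$, has $s > 0$ for real $v$, and a star denotes exchange of sheets.
The eigenvalues of $T$ are $e^{\pm 2\Theta} = 1 + 2(v^2 + A) \pm 2s$, with eigenvectors
$\mathbf e = (1, n_+)^\tp$ and $\mathbf e' = (-n_-, 1)^\tp$, where
\[
n_\pm = \frac{e^{2\Theta} - e^{2\gamma}}{2e^\gamma (v \mp v_0)}, \qquad
n_\pm^* = -\frac1{n_\mp} .
\]
These agree with (\ref{npm}), because
$\sinh(\Theta + \gamma)\sinh(\Theta - \gamma) = v^2 - v_0^2$.  The function $n_\pm$ has
simple poles at $(\pm v_0)^-$ and $\infty^+$, and no others.

Symmetry of $P$ and $PT$ gives $\mathbf e'^{\,\tp} P\, \mathbf e = 0$.  Define $g$, for
now, as $P_{11} + n_+ P_{12}$.  Since $\det P = 1$,
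\begin{equation}
P\,\mathbf e = g\, (1, n_-)^\tp, \qquad
P\,\mathbf e' = g^{-1} (-n_+, 1)^\tp, \qquad
g\, g^* = \frac{n_+}{n_-} = \frac{v + v_0}{v - v_0} .
\label{ggstar}
\end{equation}
Solving for $P$ gives
\[
(1 + n_+ n_-) P_{11} = g + n_+^2/g, \qquad (1 + n_+ n_-) P_{12} = n_- g - n_+/g .
\]
By (\ref{PN}), $\Ern = (1 + iP_{12})/P_{11}$, which is (\ref{axis}).

By (\ref{far}), $P_{11} = 1 + 2M_+/k + \cdots$ and $P_{12} = -2J/k^2 + \cdots$.  Also
$n_+ \sim 2\Omega k$ at $\infty^+$, and $n_+ \to 0$ at $\infty^-$.  Hence
\begin{equation}
g = 1 + \frac{2M_+ - 4\Omega J}{k} + \cdots \ \text{ at } \infty^+, \qquad
g = 1 + \frac{2M_+}{k} + \cdots \ \text{ at } \infty^- .
\label{ginf}
\end{equation}
With (\ref{ggstar}) and (\ref{smarr}) this gives
\begin{equation}
M_+ = \Omega J + \tfrac12 c, \qquad e^{-\gamma} M_- = \Omega J - \tfrac12 c .
\label{masses}
\end{equation}
These relations use only the expansion at infinity, and hold for $\gamma = 0$ as well.

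It remains to identify $g$, for which the following fact is used.

\smallskip
$(\dagger)$ \emph{Let $f$ be holomorphic and without zeros on the finite part of the
curve, and let $f e^{\mp\kappa v}$ be holomorphic and nonzero at $\infty^\pm$.  If
$|2\kappa|$ is less than the modulus of every nonzero period of $dv/s$, then
$\kappa = 0$ and $f$ is constant.}
\smallskip

\noindent Indeed $df/f$ has periods in $2\pi i\,\mathbb Z$, and its only singular parts
are $\pm\kappa\, dv$ at $\infty^\pm$.  Riemann's bilinear relation for $dv/s$ and $df/f$
then says that $2\kappa$ is a period of $dv/s$.

Keep $\gamma$ in a compact subinterval of $(0,\infty)$, and let $J$ be small.  Then
$\delta^2 > 0$, the numbers $\sigma$ and $v_0$ are small and positive, and the curve is
close to a nonsingular one.  On either sheet $g$ jumps by the factor $e^{2\Theta}$
across $[-i\sigma, i\sigma]$, from left to right.  By property~4 and (\ref{ggstar}),
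$g$ and $1/g$ are bounded near the ends of that segment.  At real $v \ne 0$ on the
upper sheet $g > 0$, because
\[
\mathbf e^\tp P\, \mathbf e = g\,(1 + n_+ n_-), \qquad
1 + n_+ n_- = \frac{e^{\Theta - \gamma}\sinh 2\Theta}{\sinh(\Theta + \gamma)} .
\]
The only possible pole of $g$ is $v_0^-$.  By (\ref{ggstar}), therefore, $g$ has a
simple pole there, a simple zero at $(-v_0)^-$, and no other zero.

The substitution $\xi = \Theta(u)^2$, together with (\ref{trace}), shows that
\[
\langle f(u) \rangle = \frac1{\pi i} \int_{-i\sigma}^{i\sigma}
    \frac{f(u)\, \Theta(u)}{s(u)}\, du ,
\]
with $u$ on the upper sheet.  Define $\tilde g$ on the curve by
\[
\ln\tilde g := s(v) \Bigl\langle \frac1{v - u} \Bigr\rangle
   + \frac12 \int_{-v_0}^{v_0} \frac{s(u) - s(v)}{(v - u)\, s(u)}\, du .
\]
By the Plemelj formula $\tilde g$ has the same jump as $g$.  Since $\Theta(\pm i\sigma)$
is real, $\tilde g$ and $1/\tilde g$ are bounded near the ends of the segment.  The
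second term is regular on the upper sheet, and
$\tilde g\tilde g^* = (v + v_0)/(v - v_0)$, so $\tilde g$ also has the zero and the pole
of $g$.  For large $v$,
\[
\ln\tilde g = \frac12 \ln\frac{v + v_0}{v - v_0}
   + s(v)\Bigl[\frac\kappa v - \frac\lambda{v^3} + O(v^{-5})\Bigr], \qquad
\kappa := \langle 1 \rangle - \int_0^{v_0} \frac{du}{s(u)},
\]
with $\lambda$ as in (\ref{siglam}).

As $J \to 0$, $\kappa \to 0$.  So $(\dagger)$ applies to $\tilde g/g$, and gives
$\kappa = 0$ and $\tilde g = g$.  The equation $\kappa = 0$ is (\ref{period}).
Subtracting $\kappa\, s(v)/v$ from $\ln\tilde g$ gives (\ref{g}).  Comparison with
(\ref{ginf}) at $\infty^-$ gives $2\sigma M_+ = \lambda + v_0$, or, by (\ref{masses}),
$\lambda = 2\sigma\Omega J$.

We have now proved three identities on an open set of parameters: (\ref{period}),
$\lambda = 2\sigma\Omega J$, and, for each fixed $x > 0$, (\ref{axis}) with $g$ given by
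(\ref{g}).  Throughout the quadrant $J > 0$, $\gamma > 0$ we know that $A > 0$,
$\sigma > 0$, and $\xi_1 < \xi_0$.  Since $\xi_0$ is a simple zero of $Q^2$, the
substitution $\xi = \xi_0 - (\xi_0 - \xi_1)\chi^2$ shows that all the integrals are
analytic functions of $(J,\gamma)$ there.  So the identities hold on the whole quadrant.
With (\ref{masses}) they give (\ref{charges}) and the formula for $J$.

Equation (\ref{period}) shows that $v_0 > 0$.  It also shows that $\xi_1 > -\pi^2$, for
otherwise its left side would exceed
\[
\frac1\pi \int_0^\pi \frac{2\chi\, d\chi}{\sqrt{A + \sin^2\chi}}
 = \int_0^\pi \frac{d\chi}{\sqrt{A + \sin^2\chi}}
 = 2\int_0^\infty \frac{du}{s(u)} .
\]
Thus $D^2 > 0$.  At fixed $\gamma$ the map $J \mapsto v_0 \in (0, \sinh\gamma)$ is
continuous and tends to 0 with $J$.  The formulas provide it with a continuous left
inverse defined on all of $(0,\sinh\gamma)$.  It is therefore strictly increasing, and
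as $J \to \infty$ it can have no limit inside that interval.  This completes II.

For $\gamma = 0$, Eq.~(\ref{trace}) reads $\xi_1 = -\beta^2$ with
$\sin^2\beta = \Omega^2$.  The number $\beta \ge 0$ is continuous in $J$ and vanishes at
$J = 0$, and $\Omega > 0$ for $J > 0$.  Hence $0 < \beta < \pi$, and again $D^2 > 0$.
This completes I.  Now let $\gamma \to 0$ at fixed $J$.  Because $|u| \le s(u)$, the
integrals over $[0,v_0]$ in (\ref{siglam}) and (\ref{g}) tend to 0.  What remains is
(\ref{gsym}) and $2\Omega^2 J = (2/\pi)\int_0^\beta \chi\sin\chi\, d\chi$.  With
(\ref{masses}) this gives (\ref{symmetric}).  The correspondence between $J$ and $\beta$
is one-to-one and onto by the argument just used for $v_0$.

\divider

Off the axis we use a theorem of Meinel and Neugebauer~\cite{mei96}.  Let
$w := \sigma(z + i\rho)$ and
$\mathcal W^2 := (u - w)(u - \bar w)\prod_{m=1}^n (u - e_m)(u - \bar e_m)$, the $e_m$
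being complex constants.  Let $f_0, \dots, f_n$ be real axisymmetric harmonic functions
of $\rho$ and $z$ with
$\partial_w f_j = \frac12 f_{j-1} + w\, \partial_w f_{j-1}$.  Suppose that the points
$p_m$ and the paths satisfy $\sum_m \int_{e_m}^{p_m} u^j du/\mathcal W = f_j$ for
$j < n$.  The theorem says that
$\exp\bigl(\sum_m \int_{e_m}^{p_m} u^n du/\mathcal W - f_n\bigr)$ then solves the Ernst
equation
\[
(\operatorname{Re}\Ern)(\Ern_{\rho\rho} + \rho^{-1}\Ern_\rho + \Ern_{zz})
   = \Ern_\rho^2 + \Ern_z^2 .
\]
The functions $f_j = \langle u^j/W \rangle$ meet these conditions, as differentiation
under the integral sign shows.

The potential of our solution satisfies the same equation, and it is real analytic by
elliptic regularity.  The equation determines the Taylor series in $\rho^2$ of an
analytic solution from its axis values, provided their real part is positive.  It is
therefore enough to verify (\ref{jacobi}) on a piece of the axis.

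Take $J$ small and then $\sigma z$ large, and write $\Ern$ for the value at $x = z$ on N.
On the elliptic curve consider
\[
H := g\, \frac{\Ern - i n_-}{1 - i n_+ \Ern} .
\]
It has the jump of $g$.  By (\ref{ggstar}) and (\ref{axis}) it satisfies $HH^* = 1$,
$H(\infty^-) = \Ern$, and $H((\sigma z)^+) = 1$.  The zero and the pole of $g$ cancel
against the poles of $n_-$ and $n_+$.  So the divisor of $H$ is
$p_1 + p_2 - p_1^* - p_2^*$, where $p_1$ and $p_2$ are the two roots of $n_- = -i\Ern$.
When $v_0 = 0$ and $\Ern = 1$ these roots are $e_1$ and $e_2$.  In our case, then, each
$p_m$ is joined to $e_m$ by a short path.  Put
\[
\mathcal I[f] := \sum_m \int_{e_m}^{p_m} \frac{f(u)\, du}{s(u)} - \langle f(u) \rangle,
\qquad
\tilde H := \exp\Bigl(s(v)\; \mathcal I\Bigl[\frac1{u - v}\Bigr]\Bigr).
\]
The function $\tilde H$ has the same jump and the same divisor as $H$.  Both are bounded
above and below near the ends of the segment, and $\tilde H\tilde H^* = 1$.

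The measure $\mathcal I$ has small total variation, so $(\dagger)$ gives
$\mathcal I[1] = 0$ and $\tilde H = \pm H$.  Both functions are near 1 at infinity, so
the sign is $+$.  Evaluation at $\infty^-$ gives $\mathcal I[u] = \ln\Ern$.  At
$v = \sigma z$ the exponent of $\tilde H$ equals $v^{-1}s(v)\,\mathcal I[u/(u - v)]$,
which is small and lies in $2\pi i\,\mathbb Z$; so it vanishes.  On the axis
$F_j = \mathcal I[u^j/(u - \sigma z)]$, and these three equations say that
\[
F_0 = F_1 = 0, \qquad F_2 = \ln\Ern .
\]
Since $p_1$ and $p_2$ lie over different values of $u$, the equations $F_0 = F_1 = 0$
determine them analytically for small $\rho$.  This proves (\ref{jacobi}) near that part
of the axis, for small $J$.  The potential is analytic in the parameters and in
position, so III follows.

For $\gamma = 0$ the same steps are carried out on the rational curve of
$s/v = \sqrt{1 + v^2}$, with the single root $p_2$ and with
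$\tilde H := \exp\bigl(v^{-1}s(v)\, \mathcal I[u/(u - v)]\bigr)$.  This is finite at
infinity, so $(\dagger)$ is not needed.  The result is $F_1 = 0$ and $F_2 = \ln\Ern$ on
the axis, and the theorem quoted applies with $n = 1$.

\divider

Finally, let $J \to \infty$ with $\gamma > 0$ fixed.  By II, $v_0 \to \sinh\gamma$ and
$A \to 0$, so the right side of (\ref{period}) diverges.  The left side stays bounded as
long as $\xi_1$ stays away from $-\pi^2$.  Hence $\xi_1 \to -\pi^2$, so that $D \to 0$ and
\[
\lambda \to \int_0^{\sinh\gamma} \frac{u\, du}{\sqrt{1 + u^2}}
      + \frac2\pi \int_0^\pi \chi\sin\chi\, d\chi = \cosh\gamma + 1 .
\]
By II,
\[
\frac{M_\pm}{\sqrt J} = \frac{e^{\mp\gamma/2}(\lambda \pm v_0)}{\sqrt{2\lambda}}
   \to \frac{e^{\mp\gamma/2}(1 + e^{\pm\gamma})}{2\cosh(\gamma/2)} = 1 .
\]
In the limit $v = \sinh\Theta$, and the two terms of (\ref{g}) tend to
$2\ln\tanh(\Theta/2)$ and $\int_0^\gamma d\chi/\sinh(\Theta + \chi)$.  Thus
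$g \to \tanh(\Theta/2)\tanh\bigl((\Theta + \gamma)/2\bigr)$.  Insert this in
(\ref{axis}), clear denominators, and cancel the common factor $e^\Theta + i$.  The
result is
\[
\Ern \to \frac{2v - (1 + e^\gamma)(1 + i)}{2v + (1 + e^\gamma)(1 - i)} .
\]
Since $v = \sigma x$ and $2\sigma M_+ \to 1 + e^\gamma$, this is the last of
Eqs.~(\ref{limit}).  For $\gamma = 0$ the same computation applies to (\ref{symmetric})
and (\ref{gsym}) with $\beta \to \pi$.

\end{document}
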